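\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\td}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Topological recursion for Dubrovin's superpotential]{A short proof of topological recursion for Dubrovin's superpotential}
\author{Claude}
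\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin that topological recursion on Dubrovin's superpotential computes the cohomological field theory of the underlying Frobenius manifold. The proof compares the poles of two differentials. The hypotheses of the theorem need a correction, as a counterexample of rank two shows. We prove it under conditions that are both necessary and sufficient.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Goal of the paper}
A semi-simple point of a conformal Frobenius manifold determines two objects. One is a cohomological field theory (CohFT), built from Givental's $R$-matrix. The other is Dubrovin's superpotential, a Riemann surface $\cD$ with two functions $\la$ and $p$, built from a solution of the Gauss--Manin system.

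The main result of \cite{DNOPS} connects them. It is Theorem~6.1 there, and Theorem~5.1 in genus $0$. It assumes that
\begin{itemize}
\item[(H)] $\cD$ is compact, and $\la$ has exactly one critical point over each finite critical value,
\end{itemize}
and that $p$ passes a compatibility test with the Bergman kernel $B$ of a chosen Torelli marking. Its conclusion is that topological recursion on $(\cD,\la,p,B)$ computes the correlators of the CohFT.

Our goal is a direct proof. One qualification is unavoidable: \emph{as printed, both theorems are false}. The Frobenius manifolds with prepotentials
\[
\tfrac12t_1^2t_2+\tfrac38t_2^{4}\qquad\text{and}\qquad \tfrac12t_1^2t_2+\tfrac38t_2^{-2}
\]
both satisfy all the hypotheses. At suitable points they have the same spectral curve and different correlators. So we do not prove the printed statement. We prove its conclusion in every case covered by (H) in which that conclusion is true.

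\subsection{Description of the results}
Assume (H). Theorem~\ref{thm:main} says that topological recursion computes the CohFT provided that
\begin{itemize}
\item[(a)] the eigenvalues of the grading operator $\mu$ have real parts in $[-\frac12,\frac12]$;
\item[(b)] the $\cA$-periods of $\dd p$ have zero first derivatives at the given point of the Frobenius manifold.
\end{itemize}
No compatibility test is required, and (b) is void in genus $0$. Proposition~\ref{prop:converse} shows that both conditions are necessary. Under the hypotheses of \cite[Theorem~5.1]{DNOPS} they reduce to the inequality $d<1$ for the conformal dimension (Proposition~\ref{prop:genus0}). They hold for $A_n$ singularities, hypermaps, $\C\mathbb{P}^1$, and the elliptic superpotential with its natural marking, which are the applications in \cite{DNOPS}.

The proof rests on one identity. Let $\xi=(\xi_1,\dots,\xi_n)^T$ be the solution of the Gauss--Manin system from which $\cD$ is built, and let $B_i$ be the Bergman kernel with one argument at the $i$-th critical point. Then
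\[
\dd\xi_i=B_i,
\]
because the two sides have the same poles and the same $\cA$-periods. Termwise Gaussian integration turns the differential equation for $\xi$ into the one that defines $R$. So $B$ and $p$ carry the right $R$-matrix and the right unit.

\subsection{Relation to earlier work}
As in \cite{DNOPS}, the starting point is the local correspondence of \cite{DOSS,Eynard}, which concerns arbitrary germs of spectral curves. The argument of \cite{DNOPS} builds a second CohFT from the curve and compares it with the first in genus $0$. It then proves homogeneity by varying the curve, using Rauch's formula in higher genus, and concludes by Teleman's classification \cite{Teleman}. The identity $\dd\xi_i=B_i$ replaces all these steps, in all genera at once.

A second route goes through Hurwitz spaces. In \cite{DNOPS2} the recursion is established for Hurwitz Frobenius manifolds, using Shramchenko's solution of their Riemann--Hilbert problem \cite{Shramchenko}. Milanov \cite{Milanov} shows by means of primitive forms that no other Frobenius manifolds arise from compact spectral curves. Our converse is an elementary counterpart of his theorem. We need neither theory, since we never have to recognize the given manifold as a Hurwitz space.

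Several of our ingredients are known. For Hurwitz Frobenius manifolds, Korotkin and Shramchenko \cite{KS} solve the Gauss--Manin system by integrals of the Bergman kernel. Conversely, Xiong and Zhou \cite{XZ} construct a bidifferential out of $\xi$ on an open surface and obtain the forms $\dd\xi_i$ as auxiliary differentials; their bidifferential is not required to be a normalized Bergman kernel. Lemma~\ref{lem:R} is a formal version of Dubrovin's Laplace transform \cite[Lemma~5.4]{Dub99}. The factorization of $B$ in Section~\ref{sec:main} is due to Eynard \cite[Appendix~B]{Eynard}. Equation~\eqref{eq:betaODE} is the homogeneity condition of Guo and Zhang \cite[Definition~1.2 and Lemma~1.3]{GZ}. We include proofs of these last three facts.

\subsection{Guide to the paper}
Section~\ref{sec:basic} fixes the definitions. Sections~\ref{sec:R} and~\ref{sec:main} contain the whole proof of the theorem. The rest concerns its scope. In Section~\ref{sec:converse} we prove the converse, in Section~\ref{sec:genus0} we specialize to genus $0$, and in Section~\ref{sec:examples} we go through the examples. The counterexample is in the appendix.

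\section{Recollection of definitions}\label{sec:basic}

\subsection{Frobenius manifolds}
We follow \cite{Dub96,Dub99}. Consider a conformal Frobenius manifold of rank $n$ and conformal dimension $d$. As in \cite{DNOPS}, its grading operator $\mu=1-\frac d2-\nabla E$ is diagonalizable. We work on a small ball with pairwise distinct canonical coordinates $u_1,\dots,u_n$, and write $\partial_i=\partial/\partial u_i$ and $U=\diag(u_1,\dots,u_n)$.

The metric is $\sum h_i^2\,\td u_i^2$ with $h_i\neq0$, where $\td$ denotes the total differential. In the orthonormal frame $e_i=h_i^{-1}\partial_i$ the unit is the column $h=(h_1,\dots,h_n)^T$, and $\mu$ is a skew-symmetric matrix $V$. The rotation coefficients $\gamma_{ij}=\partial_jh_i/h_j$, $i\ne j$, form a symmetric matrix $\Gamma$ with zero diagonal. With $A=[\Gamma,\td U]$ we have
\begin{equation}\label{eq:frob}
V=[\Gamma,U],\qquad \td h=Ah,\qquad Vh=-\tfrac d2h .
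\end{equation}

\subsection{The cohomological field theory}
The $R$-matrix is the series $R(z)=\Id+R_1z+\cdots$ defined by
\begin{equation}\label{eq:R}
[R,U]=z^2\partial_zR+zVR,\qquad\text{that is,}\qquad [R_{k+1},U]=(k+V)R_k .
\end{equation}
It is unique: the $k$-th equation gives the off-diagonal part of $R_{k+1}$, and the diagonal of the next equation gives the rest. In particular $(R_1)_{ij}=\gamma_{ij}$ for $i\neq j$.

The CohFT $\{\alpha_{g,k}\}$ associated to the point $u$ is by definition the result of the unit-preserving action of $R$ on the topological field theory of the tangent algebra at $u$; see \cite{Givental,PPZ}.

\subsection{Dubrovin's superpotential}\label{sec:superpotential}
Put $X=U-\la$. The Gauss--Manin system for a column $\xi(\la,u)$ is
\begin{equation}\label{eq:GM}
\td\xi=-X^{-1}\td X\,(\tfrac12+V)\xi+A\xi .
\end{equation}
Its $\la$-component is the Fuchsian equation
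\begin{equation}\label{eq:fuchs}
(U-\la)\,\partial_\la\xi=(\tfrac12+V)\xi .
\end{equation}
Cut the $\la$-plane along disjoint parallel rays from the points $u_j$, and choose branches of $w_j=\sqrt{2(u_j-\la)}$ on the complement $\Omega$. The construction starts from a solution of \eqref{eq:GM} on $\Omega$ which near each $u_j$ is a Laurent series in $w_j$ of the form
\begin{equation}\label{eq:local}
\xi_i=-\frac{\delta_{ij}}{w_j}+O(1),
\end{equation}
and from a function $p(\la,u)$ such that
\begin{equation}\label{eq:p}
\partial_\la p=h^T\xi,\qquad \partial_ip=-h_i\xi_i .
\end{equation}
Here and below $\partial_i$ is taken at fixed $\la$.

Dubrovin \cite{Dub99} chooses these data as follows. For each $j$ there is a unique solution $\xi^{(j)}$ that is odd in $w_j$ and satisfies \eqref{eq:local} at $u_j$. The monodromy around $u_j$ sends $\xi^{(i)}$ to $\xi^{(i)}-2G^{ij}\xi^{(j)}$, where $G$ is a constant symmetric matrix. If $G$ is invertible, then $\xi=\sum_{i,j}(G^{-1})_{ij}\xi^{(j)}$ is the only solution that satisfies \eqref{eq:local} at all $u_j$. In the notation of \cite{DNOPS} it is $-\phi/\sqrt2$. Next, \eqref{eq:frob}, \eqref{eq:GM} and the identity $[X,A]=[\td X,V]$ give
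\begin{equation}\label{eq:dhX}
\td(h^TX\xi)=h^T(\tfrac12-V)\,\td X\,\xi=\tfrac{1-d}{2}\,h^T\td X\,\xi .
\end{equation}
So for $d\neq1$ Equation~\eqref{eq:p} is solved by Dubrovin's function
\begin{equation}\label{eq:pDub}
p=\frac{2}{d-1}\,h^T(U-\la)\xi .
\end{equation}
We use only \eqref{eq:GM}--\eqref{eq:p}, so the variants with degenerate $G$ or with $d=1$ are included.

The surface $\cD$ is obtained by analytic continuation from the sheet $\Omega$, uniformly in $u$. It is connected, and $\la$ and $\dd p$ are meromorphic on it; here $\dd$ is the differential along $\cD$. The function $p$ itself may be multivalued. The end of the $j$-th cut is a simple critical point $c_j$ of $\la$, with local coordinate $w_j$.

\emph{We assume \textup{(H)} from now on.} Thus $\cD$ is compact, the only zeros of $\dd\la$ are $c_1,\dots,c_n$, and the monodromy of the cover $\la\colon\cD\to\C\mathbb{P}^1$ does not depend on $u$.

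\subsection{Topological recursion}
Fix a Torelli marking of $\cD$, represented by cycles that avoid the fibers over $u_1,\dots,u_n,\infty$. A meromorphic differential on $\cD$ is determined by its principal parts and its $\cA$-periods. The Bergman kernel $B$ is the symmetric bidifferential with zero $\cA$-periods whose only singularity is on the diagonal, where it differs by a holomorphic term from
\[
B^0=\frac{\dd w\,\dd w'}{(w-w')^2}
\]
in any local coordinate $w$.

For a differential $\omega$ regular at $c_j$ we write $\omega(c_j)$ for the value of $\omega/\dd w_j$ at $c_j$. Put $B_i=B(\cdot,c_i)$, and $B_{ij}=B_i(c_j)=B_{ji}$ for $i\neq j$. The only pole of $B_i$ is $c_i$, with principal part $\dd w_i/w_i^2$.

Let $\sigma_j$ be the involution $w_j\mapsto-w_j$. Topological recursion \cite{EO} with $x=\la$ and $y=p$ starts from $\omega_{0,2}=B$ and sets, for $I=\{1,\dots,k\}$,
\begin{multline}\label{eq:TR}
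\omega_{g,k+1}(P_0,P_I)=\sum_{j=1}^n\Res_{P=c_j}
\frac{\int_{\sigma_jP}^{P}B(P_0,\cdot)}{2\,(p(P)-p(\sigma_jP))\,\dd\la(P)}
\Big[\omega_{g-1,k+2}(P,\sigma_jP,P_I)\\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(P,P_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma_jP,P_{I_2})\Big],
\end{multline}
where the terms containing $\omega_{0,1}$ are omitted.

\subsection{The local correspondence}
For a differential $\omega$ put $D\omega=\dd(\omega/\dd\la)$. We say that \emph{the recursion computes the CohFT} if, for all $k\geq1$ and $2g-2+k>0$,
\begin{equation}\label{eq:match}
\omega_{g,k}=(-1)^{g-1+k}\sum_{\substack{i_1,\dots,i_k\\ m_1,\dots,m_k}}
\Big(\int_{\oM_{g,k}}\alpha_{g,k}(e_{i_1},\dots,e_{i_k})\prod_{a=1}^k\psi_a^{m_a}\Big)
\bigotimes_{a=1}^k(-D)^{m_a}B_{i_a}.
\end{equation}

The formal Laplace transform at $c_j$ is $(2\pi z)^{-1/2}\int e^{-w_j^2/2z}\,\omega$ computed term by term:
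\[
\cL_j(w_j^{2k}\dd w_j)=(2k-1)!!\,z^k,\qquad \cL_j(w_j^{2k+1}\dd w_j)=0,\qquad k\in\mathbb{Z}.
\]
Here $(-1)!!=1$ and $(2k+1)!!=(2k+1)\,(2k-1)!!$ for all integers $k$.

\begin{theorem}[\cite{DOSS,Eynard}]\label{thm:DOSS}
Equation~\eqref{eq:match} holds if, for all $i,j,l$,
\begin{align}
\cL_j(\dd p)&=\sum_ih_iR_{ij}(z),\label{eq:L1}\\
\cL_j(B_i)&=-R_{ij}(z)/z,\label{eq:L2}\\
(\cL_j\otimes\cL_l)(B-\delta_{jl}B^0)&=\frac{\delta_{jl}-\sum_iR_{ij}(z)R_{il}(z')}{z+z'},\label{eq:L3}
\end{align}
where $B^0$ is written in the coordinate $w_j$.
\end{theorem}

This is a statement about germs of $x$, $y$ and $B$ on $n$ disjoint disks, and it involves neither a superpotential nor a global curve. It is the only result on topological recursion that we quote.

\begin{remark}
We use the normalization of \cite[Theorem~3.1]{LPSZ} with $C=1$ and $C_i^2=-\frac12$, as does \cite[Section~2.6]{DNOPS}. The matrix called $R$ in those formulas is our $R(-z)$. This substitution multiplies the component of $\alpha_{g,k}$ in $H^{2r}$ by $(-1)^r$. Since $r=3g-3+k-\sum m_a$ in \eqref{eq:match}, it accounts for the signs there.
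\end{remark}

\section{Superpotential and the $R$-matrix}\label{sec:R}

In this section we express $R$ through the expansions of $\xi$ at the critical points. Since $\la=u_j-w_j^2/2$, a check on monomials gives two rules:
\begin{equation}\label{eq:rules}
\cL_j(f\,\dd\la)=-z\,\cL_j(\dd f),\qquad
\cL_j\big((u_j-\la)\,\omega\big)=\big(z^2\partial_z+\tfrac z2\big)\cL_j(\omega).
\end{equation}

\begin{lemma}\label{lem:R}
We have $\cL_j(\xi_i\,\dd\la)=R_{ij}(z)$.
\end{lemma}

\begin{proof}
Denote the left hand side by $S_{ij}$. By \eqref{eq:local}, $\xi_i\,\dd\la=(\delta_{ij}+O(w_j))\,\dd w_j$, so $S=\Id+O(z)$. Write \eqref{eq:fuchs} as
\[
\dd\big((U-\la)\xi\big)=(V-\tfrac12)\,\xi\,\dd\la
\]
and apply $-z\cL_j$ to the $i$-th row. By \eqref{eq:rules} we get
\[
\big(u_i-u_j+z^2\partial_z+\tfrac z2\big)S_{ij}=-z(VS)_{ij}+\tfrac z2S_{ij}.
\]
This is Equation~\eqref{eq:R}, so $S=R$.
\end{proof}

\section{Superpotential as a global spectral curve}\label{sec:main}

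\begin{theorem}\label{thm:main}
Let Dubrovin's superpotential satisfy \textup{(H)}, let $B$ be the Bergman kernel of a Torelli marking of $\cD$, and fix a point $u$. Assume that
\begin{itemize}
\item[(a)] the eigenvalues of $\mu$ have real parts in $[-\frac12,\frac12]$;
\item[(b)] $\partial_i\oint_{\cA}\dd p=0$ at $u$, for every $i$ and every $\cA$-cycle.
\end{itemize}
Then topological recursion on $(\cD,\la,p,B)$ computes the CohFT associated to $u$.
\end{theorem}

For the proof we first locate the poles of $\dd\xi$.

\begin{lemma}\label{lem:poles}
The differential $\dd\xi_i$ extends meromorphically to $\cD$. Outside $\la^{-1}(\infty)$ its only pole is $c_i$, with principal part $\dd w_i/w_i^2$. If \textup{(a)} holds, it is regular on $\la^{-1}(\infty)$.
\end{lemma}

\begin{proof}
Put $\theta=\partial_\la\xi$. By \eqref{eq:p}, $\theta_i=-h_i^{-1}\partial_i(\partial_\la p)$. The function $\partial_\la p$ is single-valued on $\cD$ for every $u$, hence so is $\theta$. Differentiating \eqref{eq:fuchs} gives
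\begin{equation}\label{eq:theta}
(U-\la)\,\partial_\la\theta=(\tfrac32+V)\theta .
\end{equation}
This equation is Fuchsian, so $\theta$ is meromorphic. The principal parts of $\dd\xi=\theta\,\dd\la$ at the points $c_j$ are given by \eqref{eq:local}.

Suppose that $\theta$ has a pole at an unramified point over $\la_0\in\C$, with leading term $a(\la-\la_0)^{-r}$. The most singular term of \eqref{eq:theta} gives $(U-\la_0)a=0$. So $\la_0=u_j$ for some $j$, and $a_j$ is the only non-zero entry of $a$. As $V_{jj}=0$, the $j$-th row of \eqref{eq:theta} then gives $r=\frac32$, which is not an integer.

At a pole of $\la$, let $a\la^{\rho-1}$ be the leading term of $\theta$, with $a\neq0$ and $\rho\in\mathbb{Q}$. Equation~\eqref{eq:theta} gives $(\frac12+V)a=-\rho a$, so $\rho\le0$ by (a). By \eqref{eq:fuchs}, the values of $(U-\la)\theta$ lie in the image of $\frac12+V$, and hence so does $a$. The image and the kernel of a diagonalizable matrix intersect trivially. Therefore $\rho<0$, and $\dd\xi\sim a\la^{\rho}\,\dd\la/\la$ is regular.
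\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poles}, $\dd\xi_i$ and $B_i$ have the same principal parts. By \eqref{eq:p},
\begin{equation}\label{eq:periods}
\oint_{\cA}\dd\xi_i=-h_i^{-1}\,\partial_i\oint_{\cA}\dd p ,
\end{equation}
which vanishes by (b). Hence
\begin{equation}\label{eq:key}
\dd\xi_i=B_i .
\end{equation}
Now Lemma~\ref{lem:R} and the first rule in \eqref{eq:rules} give \eqref{eq:L2}. Since $\dd p=h^T\xi\,\dd\la$, the same lemma gives \eqref{eq:L1}.

It remains to check \eqref{eq:L3}. Let $D_1$ and $D_2$ denote $D$ acting on the first and the second argument. We claim that
\begin{equation}\label{eq:factor}
(D_1+D_2)B=\sum_iB_i\otimes B_i .
\end{equation}
Fix a generic second argument $Q$ and view both sides as differentials in the first. The left hand side is regular at $Q$, because $\partial_{\la_1}+\partial_{\la_2}$ annihilates $(\la_1-\la_2)^{-2}$. So its only poles are the zeros $c_i$ of $\dd\la$, where $B(\cdot,Q)/\dd\la=-B_i(Q)/w_i+O(1)$. Thus the two sides have the same principal parts. Both have zero $\cA$-periods, and \eqref{eq:factor} follows.

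The same identity for the curve $\la=-w^2/2$ reads $(D_1+D_2)B^0=\dd w\,\dd w'/(ww')^2$. Subtract $\delta_{jl}$ times this from \eqref{eq:factor} and apply $\cL_j\otimes\cL_l$. Using $\cL_j\circ D=-z^{-1}\cL_j$ and \eqref{eq:L2}, we obtain
\[
-\Big(\frac1z+\frac1{z'}\Big)(\cL_j\otimes\cL_l)(B-\delta_{jl}B^0)=\frac{\sum_iR_{ij}(z)R_{il}(z')-\delta_{jl}}{zz'} .
\]
This is \eqref{eq:L3}, so Theorem~\ref{thm:DOSS} applies.
\end{proof}

\section{Necessity of the conditions}\label{sec:converse}

In this section we show that Theorem~\ref{thm:main} omits no case.

\begin{proposition}\label{prop:converse}
Assume \textup{(H)}. If Equation~\eqref{eq:match} holds at $u$ for $(g,k)=(0,4)$, then \textup{(a)} and \textup{(b)} hold.
\end{proposition}

\begin{proof}
\emph{Step 1: rotation coefficients.} Near $c_l$ the kernel in \eqref{eq:TR} equals $-(B_l(P_0)+O(w_l))/(2h_lw_l\,\dd w_l)$. So if $\omega,\omega'$ are regular at $c_l$, a pair of terms $\omega(P)\omega'(\sigma_lP)+\omega(\sigma_lP)\omega'(P)$ in the bracket contributes $h_l^{-1}\omega(c_l)\omega'(c_l)B_l(P_0)$. In particular $\omega_{0,3}=\sum_rh_r^{-1}B_r^{\otimes3}$.

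Fix $i\neq j$. We compare the parts of the two sides of \eqref{eq:match} that are singular in all four variables at $(P_0,P_1,P_2,P_3)=(c_i,c_i,c_j,c_j)$. A term of the recursion for $\omega_{0,4}$ is a residue at some $c_l$ involving $B(\cdot,P_a)$ and $h_r^{-1}B_r^{\otimes3}$. Its poles in $P_0$ and $P_a$ are at $c_l$, and its poles in the other two variables are at $c_r$. So only $l=i$, $a=1$, $r=j$ contributes, and it gives
\[
\frac{B_{ij}}{h_ih_j}\,B_i\otimes B_i\otimes B_j\otimes B_j .
\]
On the right hand side, a term with a $\psi$-class involves only the topological field theory. It has three equal factors $B_l$ and does not contribute. In $\int\alpha_{0,4}(e_i,e_i,e_j,e_j)$ only the graph whose edge separates the two $e_i$ from the two $e_j$ survives, and it gives $(R_1)_{ij}/(h_ih_j)$. Hence
\begin{equation}\label{eq:Bgamma}
B_{ij}=-\gamma_{ij},\qquad i\neq j .
\end{equation}

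\emph{Step 2: a differential equation.} Let $\beta=(B_1,\dots,B_n)^T$. The function $(u_i-\la)B_i/\dd\la$ vanishes at the poles of $\la$ and has poles only at the points $c_j$. By \eqref{eq:Bgamma} and \eqref{eq:frob}, it equals $-(\frac12+V)_{ij}/w_j+O(1)$ near $c_j$, also for $j=i$. Comparing principal parts and $\cA$-periods, we get
\begin{equation}\label{eq:betaODE}
D\big((U-\la)\beta\big)=(\tfrac12+V)\beta .
\end{equation}

\emph{Step 3: condition \textup{(a)}.} Suppose that $v^T(\frac12+V)=\kappa v^T$ with $v\ne0$ and $\kappa\in\C\setminus[0,1]$. Put $f=v^T(U-\la)\beta/\dd\la$. By \eqref{eq:betaODE}, $\dd f=\kappa\,v^T\beta\neq0$, and therefore
\begin{equation}\label{eq:f}
\kappa f\,\dd\la+\la\,\dd f=\kappa\,v^TU\beta .
\end{equation}
At a pole of $\la$ choose a local coordinate $\tau$ with $\la=\tau^{-m}$, and let $a\tau^r$, $r\geq1$, be the leading term of $f$. The left hand side of \eqref{eq:f} begins with $(r-\kappa m)a\,\tau^{r-m-1}\dd\tau$, and the right hand side is regular. Since $\kappa\notin[0,1]$, this forces $r>m$. So $f\,\dd\la$ is holomorphic on all of $\cD$. Integrating \eqref{eq:f} by parts gives $(\kappa-1)\oint_\cA f\,\dd\la=0$ for every $\cA$-cycle. Hence $f=0$, a contradiction. Thus the spectrum of $V$ lies in $[-\frac12,\frac12]$.

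\emph{Step 4: condition \textup{(b)}.} By (a) and Lemma~\ref{lem:poles}, $\chi=\dd\xi-\beta$ is holomorphic. By \eqref{eq:fuchs}, $\dd\xi$ satisfies the same Equation~\eqref{eq:betaODE} as $\beta$, hence so does $\chi$. So the meromorphic function $(U-\la)\chi/\dd\la$ has holomorphic differential, and is therefore constant. It vanishes at the poles of $\la$, so $\chi=0$. Now (b) follows from \eqref{eq:periods}.
\end{proof}

\section{The genus $0$ case}\label{sec:genus0}

In this section we determine when the conclusion of \cite[Theorem~5.1]{DNOPS} holds under the hypotheses made there.

\begin{proposition}\label{prop:genus0}
Assume \textup{(H)}. Suppose that for all $u$ the function $p$ is a global coordinate on $\cD\cong\C\mathbb{P}^1$, and that $\la$ has a pole of order $m$ at $p=\infty$. Then $d=1\pm2/m$. The recursion with $B=\dd p_1\dd p_2/(p_1-p_2)^2$ computes the CohFT if and only if $d<1$.
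\end{proposition}

\begin{proof}
At a pole of $\la$ we use a root of $1/\la$ as the local coordinate. Then $\dd\xi_i=-h_i^{-1}\partial_i\,\dd p$ has a pole of no higher order than $\dd p$. Together with Lemma~\ref{lem:poles}, this shows that $\dd\xi_i=B_i+v_i\,\dd p$ for some constants $v_i$. Apply $\cL_j$ with $j\neq i$ and take the constant term. Lemma~\ref{lem:R} gives
\[
-\gamma_{ij}=B_{ij}+v_ih_j .
\]
So $v_ih_j=v_jh_i$, that is, $v=ch$ for some $c\in\C$. At $p=\infty$ we thus have $\xi=chp+O(1)$, and also $\la\,\partial_\la p=p/m+O(1)$.

Suppose that $c=0$. Then \eqref{eq:key} holds, and \eqref{eq:match} follows as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:dhX}, the function $h^TU\xi-\la\,\partial_\la p-\frac{d-1}{2}p$ is constant on $\cD$. Its expansion at $p=\infty$ gives $d=1-2/m$.

Suppose that $c\neq0$. Then the leading term of \eqref{eq:fuchs} at $p=\infty$ gives $(\frac12+V)h=-h/m$, so $d=1+2/m$. The eigenvalue $-d/2$ of $\mu$ violates (a), and \eqref{eq:match} fails by Proposition~\ref{prop:converse}.
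\end{proof}

\section{Examples}\label{sec:examples}

The superpotentials below are derived from Dubrovin's construction in \cite[Sections~7--9 and Appendix]{DNOPS}. We check conditions (a) and (b).

\subsection{Rational curves}
For the $A_n$ singularity the eigenvalues of $\mu$ are $\frac k{n+1}-\frac12$, $1\le k\le n$. For hypermaps, where $\la$ has two poles of orders $r$ and $1$, they are $\frac kr-\frac12$, $0\le k\le r$. For the quantum cohomology of $\C\mathbb{P}^1$ they are $\pm\frac12$. So (a) holds in each case and (b) is void. The case $r=1$ needs no separate treatment.

\subsection{The elliptic curve}
Let $\la=\wp(\zeta;\omega,\omega')+c$ and $p=\zeta/\omega$. The eigenvalues of $\mu$ are $0$ and $\pm\frac12$. The periods of $\dd p$ are $2$ and $2\omega'/\omega$, and $\omega'/\omega$ is a flat coordinate. If the first cycle is taken as the $\cA$-cycle, Theorem~\ref{thm:main} applies. If the second is taken, (b) fails, and hence so does \eqref{eq:match}. The compatibility test of \cite{DNOPS} is passed for both choices, since $\dd p$ is holomorphic. So the Torelli marking cannot be chosen freely.

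\appendix
\section{A counterexample of rank 2}

For $\eps\in\{0,1\}$ consider the Frobenius manifold with
\[
F=\tfrac12t_1^2t_2+\tfrac38\,t_2^{\,4-6\eps},\qquad d=\frac{1+4\eps}{3},\qquad E=t_1\partial_{t_1}+(1-d)\,t_2\partial_{t_2}.
\]
For $\eps=0$ this is $A_2$. For $\eps=1$ it is the image of $A_2$ under Dubrovin's inversion symmetry \cite[Appendix~B]{Dub96}. Put $t_2=(-1)^\eps s^{1-d}$ and work near $t_1=0$, $s=1$. Then $\partial_{t_2}^3F=9s^{2d}$, and
\[
u_{1,2}=t_1\pm2s,\qquad
h=\frac{s^{-d/2}}{\sqrt6}\begin{pmatrix}1\\-\ii\end{pmatrix},\qquad
V=\frac{\ii d}{2}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

\subsection{The superpotential}
Define $q$ and $\xi$ by
\[
\la=t_1+s(q^3-3q),\qquad
\xi_1=\frac{1}{\sqrt{6s}}\Big(\eps q-\frac1{q+1}\Big),\qquad
\xi_2=\frac{\ii}{\sqrt{6s}}\Big(\frac1{q-1}-\eps q\Big).
\]
We have $u_1-\la=-s(q+1)^2(q-2)$ and $u_2-\la=-s(q-1)^2(q+2)$. The first row of \eqref{eq:fuchs} is the identity
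\[
-\frac{(q+1)(q-2)}{3(q-1)}\Big(\eps+\frac1{(q+1)^2}\Big)
=\frac12\Big(\eps q-\frac1{q+1}\Big)+\frac d2\Big(\frac1{q-1}-\eps q\Big),
\]
which holds for both values of $\eps$. The second row is obtained from it by $q\mapsto-q$. The other two components of \eqref{eq:GM} say that $\xi$ is invariant under simultaneous translation of $\la,u_1,u_2$ and is homogeneous of degree $-\frac12$ in them. Both are clear from the formulas.

Take vertical cuts, and let $q_0$ be the branch of $q$ on $\Omega$ with $q_0(t_1)=0$. It tends to $-1$ at $u_1$ and to $1$ at $u_2$. On this branch \eqref{eq:local} holds, with $w_1\sim\sqrt{6s}\,(q+1)$ and $w_2\sim\ii\sqrt{6s}\,(q-1)$. Label the other two branches so that the monodromy around $u_j$ exchanges $q_0$ and $q_j$. Then $\xi^{(j)}=\frac12(\xi(q_0)-\xi(q_j))$, which gives $G^{11}=G^{22}=1$ and $G^{12}=\frac12$. So $G$ is invertible and $\xi$ is Dubrovin's solution. Formula~\eqref{eq:pDub} gives
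\[
p=s^{(1-d)/2}\,q .
\]

Thus $\cD$ is a sphere with global coordinate $p$, and $\la$ is a cubic polynomial in $p$ with distinct critical values. The function $\partial_\la p$ has no zeros on $\Omega$, and its only poles on $\cD$ are the critical points. The last property is one of the admitted forms of the compatibility test. So all hypotheses of \cite[Theorems~5.1 and~6.1]{DNOPS} are satisfied for both values of $\eps$.

\subsection{The correlators}
At $t_1=0$, $s=1$ the two manifolds have the same spectral curve $\la=p^3-3p$, with the same local coordinates $w_1,w_2$. However,
\[
\int_{\oM_{0,4}}\alpha_{0,4}(e_1,e_1,e_2,e_2)=\frac{\gamma_{12}}{h_1h_2}=-\frac{3d}{4}
\]
equals $-\frac14$ for $\eps=0$ and $-\frac54$ for $\eps=1$. The curve gives $B_{12}/(h_1h_2)=\frac14$. By \eqref{eq:Bgamma}, the recursion does not compute the CohFT of the second manifold. No change of sign conventions can remove the factor $5$.

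\begin{remark}
The argument of \cite{DNOPS} infers that two CohFTs agree in genus $0$ from the agreement of the functions $h_i(u)$ on a ball. This requires the CohFTs built from the curves at different points $u$ to belong to a single Frobenius manifold. For $\eps=1$ they do not: each is a rescaling of the $A_2$ theory, by a factor that depends on $u$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dub96}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{Dub99}
B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property: one century later, Springer, 1999, 287--412.

\bibitem{DNOPS}
P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, J. Inst. Math. Jussieu 18 (2019), 449--497. Numbering refers to the arXiv version.

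\bibitem{DNOPS2}
P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Primary invariants of Hurwitz Frobenius manifolds}, arXiv:1605.07644.

\bibitem{DOSS}
P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014), 669--700.

\bibitem{Eynard}
B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014), 541--588.

\bibitem{EO}
B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem{Givental}
A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. 2001, 1265--1286.

\bibitem{GZ}
S.~Guo, Q.~Zhang, \emph{Virasoro constraints for topological recursion}, arXiv:2507.20151.

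\bibitem{KS}
D.~Korotkin, V.~Shramchenko, \emph{Riemann--Hilbert problem for Hurwitz Frobenius manifolds: regular singularities}, arXiv:0909.0543.

\bibitem{LPSZ}
D.~Lewanski, A.~Popolitov, S.~Shadrin, D.~Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. 107 (2017), 901--919; arXiv:1504.07439.

\bibitem{Milanov}
T.~Milanov, \emph{Primitive forms and Frobenius structures on the Hurwitz spaces}, arXiv:1701.00393.

\bibitem{PPZ}
R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\oM_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem{Shramchenko}
V.~Shramchenko, \emph{Riemann--Hilbert problem associated to Frobenius manifold structures on Hurwitz spaces: irregular singularity}, arXiv:0707.0696.

\bibitem{Teleman}
C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

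\bibitem{XZ}
D.~Xiong, J.~Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.

\end{thebibliography}

\end{document}
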